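\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}

\begin{document}

\title[A short proof of the identity $Z=P$]{A short proof of the identity $Z=P$
for rational and minimally elliptic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
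We give a short, uniform proof of the theorem of Campillo, Delgado,
Gusein-Zade and N\'emethi which computes the equivariant multivariable
Poincar\'e series of a rational or minimally elliptic surface singularity from
its resolution graph. An induction over subtrees reduces the theorem to lifting
sections from a single exceptional curve. Both the induction and the lifting
follow from one lower bound for the Euler characteristic of effective cycles.
\end{abstract}

\maketitle

\section{Introduction}

A good resolution of a normal surface singularity with rational homology sphere
link determines two series. One of them, $Z$, is a product over the vertices of
the dual graph. The other, $P$, is the Poincar\'e series of the divisorial
filtration on the universal abelian cover. Campillo, Delgado and Gusein-Zade
proved that $Z=P$ for rational singularities, using integration with respect to
the Euler characteristic \cite{CDG,CDGEq}. The main theorem of N\'emethi's
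article \cite{N08} asserts this `Main Identity' for both rational and minimally
elliptic singularities. It is stated in (\ref{MTH}) below, and the goal of this
note is to prove it more simply.

We know of three earlier approaches which reach the elliptic case. The one in
\cite{N08} combines R\"ohr's vanishing theorem, a combinatorial formula for $Z$
in terms of a closure operation on sets of vertices, and a case analysis of
computation sequences for the Artin cycle. The second compares two subspace
arrangements, formed by sections of a line bundle on the resolution and on the
reduced exceptional curve $E$; see \cite{N18} and the account in
\cite[\S\S2.4--2.5]{NN}. In the elliptic case sections need not lift from $E$,
so the arrangements can differ, and some line bundles require a further
argument (cf.\ (\ref{ex})). The third is to apply N\'emethi's more general
theorem on splice quotients \cite{N12}. This uses the generation of spaces of
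sections by monomials in end curve sections \cite{Braun}, together with Okuma's
theorem that our singularities are splice quotients \cite{O06}.

Here we lift sections from only one component $E_v$ of $E$. In the elliptic case
it is enough to choose for $v$ a vertex which is not an end, and then no line
bundle is exceptional. A coefficient of $P$ is an alternating sum over all sets
of vertices. We form the same sum over the subsets of a subtree $T\ni v$, keeping
the resolution fixed, and show that it is a coefficient of the product attached
to $T$. The proof consists of the lifting lemma (\ref{lift}) and this induction
(\ref{ind}). It needs no auxiliary formula for $Z$, no arrangements or spaces of
divisors, and no end curves. The one vanishing statement used is proved
directly.

Several ingredients are borrowed. Induction by deleting an end of the graph
appears in \cite[Lemma 9]{Gorsky}, \cite[\S3.3]{N08} and \cite{N12}. Removing
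fixed components one at a time, and proving vanishing one curve at a time, are
classical methods, see \cite{Laufer72}. The equality (\ref{one}) is a form of a
property of branches used by Okuma \cite[Condition 3.4, Lemma 3.5]{O06}. What
seems to be new is the induction on the partial sums of the Hilbert function,
and the resulting reduction to one curve.

\section{Notations and preliminaries}

\subsection{The resolution}
Let $(X,o)$ be a complex normal surface singularity whose link is a rational
homology sphere, and let $\pi:\tX\to X$ be a good resolution. The exceptional
curves $E_j$ ($j\in\cV$) are then copies of $\mathbb{P}^1$, and the dual graph
$\Gamma$ is a tree. For a rational singularity all this holds automatically, for
every resolution \cite[\S1]{Br}. We write $\delta_j$ for the valency of $j$,
$E_I=\sum_{j\in I}E_j$ for $I\subset\cV$, and $E=E_\cV$. A subtree is identified
with its set of vertices. Cohomology on $\tX$ is taken on the germ along $E$,
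that is, $H^i(\cM)=(R^i\pi_*\cM)_o$.

\subsection{Cycles}
The lattice $L=\bigoplus_j\mathbb{Z}E_j$ carries the negative definite
intersection form. Its dual $L'\subset L\otimes\mathbb{Q}$ has the basis
$\{E_j^*\}$, where $(E_j^*,E_i)$ is $-1$ for $i=j$ and $0$ otherwise. Thus
\[
l'=\sum_j n_j(l')E_j^*,\qquad\text{where}\quad n_j(l'):=-(l',E_j).
\]
Set $\cS'=\{l'\in L': n_j(l')\ge0\text{ for all }j\}$; its elements are
effective. The group $H=L'/L$ is the first homology of the link. The class
$[l']\in H$ defines the character $\theta([l'])=e^{2\pi i(l',\cdot)}$ of $H$.
For $l'=\sum_j l'_jE_j$ we put $\bt^{l'}=\prod_jt_j^{l'_j}$.

Define $K\in L'$ by $(K+E_j,E_j)=-2$, and set $\chi(D)=-(D,D+K)/2$. For an
integral cycle $D>0$ this equals $\chi(\cO_D)$. Directly from the definition,
\begin{equation}\label{chi}
\chi(D+E_j)=\chi(D)+1-(D,E_j).
\end{equation}

\section{The topological invariant}

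\subsection{The series $Z(\bt)$}
This is the expansion, in the variables $x_j=\bt^{E_j^*}$, of
\[
Z(\bt)=\prod_{j\in\cV}(1-\bt^{E_j^*})^{\delta_j-2}.
\]

\subsection{Subtrees}
Let $T$ be a non-empty subtree of $\Gamma$, with valencies $\delta_j^T$. For
$l'\in L'$ set
\[
\zz_T(l'):=\text{the coefficient of }\ \prod_{j\in T}x_j^{n_j(l')}\ \text{ in }\
\prod_{j\in T}(1-x_j)^{\delta^T_j-2}.
\]
Then $Z(\bt)=\sum_{l'}\zz_\cV(l')\bt^{l'}$. Let $w$ be an end of $T$, with
neighbour $u\in T$. The product for $T$ is the product for $T\setminus w$
multiplied by $(1-x_u)/(1-x_w)$. Hence
\begin{equation}\label{zrec}
\zz_T(l')=\zz_{T\setminus w}(l')-\zz_{T\setminus w}(l'-E_u^*)
\qquad\text{if } n_w(l')\ge0.
\end{equation}

\section{The analytic invariant}

\subsection{The series $P(\bt)$}
We recall the definition from \cite[\S4.1]{N08}. Let $(Y,o)\to(X,o)$ be the
universal abelian cover, with Galois group $H$. Let $\tY$ be the normalized
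pull-back of $\tX$, with projections $\pi_Y:\tY\to Y$ and
$\widetilde c:\tY\to\tX$. For $l'\in L'$ put
\[
\cF(l')=\{f\in\cO_{Y,o}:\operatorname{div}(f\circ\pi_Y)\ge\widetilde c^{\,*}(l')\},
\]
and let $\hh(l')$ be the dimension of the $\theta([l'])$-eigenspace of
$\cO_{Y,o}/\cF(l')$. Then
\begin{equation}\label{Pdef}
P(\bt)=-\prod_{j\in\cV}(1-t_j^{-1})\cdot\sum_{l'\in L'}\hh(l')\bt^{l'}.
\end{equation}

The cover enters only through the standard description of its eigensheaves,
valid for any $(X,o)$ and $\pi$ as in \S2 (see \cite[\S4.2]{N07} or
\cite[\S3]{O04}; it is summarized in \cite[\S2.2]{N12}). There are line bundles
$\cO(-l')$ on $\tX$, of degree $n_j(l')$ on $E_j$, such that $\cO(0)=\cO_{\tX}$,
$\cO(-l'-l)=\cO(-l')\otimes\cO_{\tX}(-l)$ for $l\in L$, and $H^0(\cO(-l'))$ is
the $\theta([l'])$-eigenspace of $\cF(l')$, compatibly with inclusions.
Consequently
\begin{equation}\label{rank}
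\hh(l'+E_j)-\hh(l')=\operatorname{rank}\Big(H^0(\cO(-l'))\longrightarrow
H^0\big(E_j,\cO(-l')|_{E_j}\big)\Big).
\end{equation}
The target has dimension $\max\{0,n_j(l')+1\}$.

\subsection{Partial sums}
For $T\subset\cV$ and $l'\in L'$ define
\[
\pp_T(l'):=\sum_{I\subset T}(-1)^{|I|+1}\hh(l'+E_I).
\]
Then $P(\bt)=\sum_{l'}\pp_\cV(l')\bt^{l'}$. Separating the subsets which contain
a given $w\in T$, we get
\begin{equation}\label{prec}
\pp_T(l')=\pp_{T\setminus w}(l')-\pp_{T\setminus w}(l'+E_w).
\end{equation}

\begin{lemma}\label{fixed}
Suppose that $n_j(l')<0$. If $j\notin T$, then $\pp_T(l'+E_j)=\pp_T(l')$. If
$j\in T$, then $\pp_T(l')=0$.
\end{lemma}

\begin{proof}
If $j\notin I$, then $n_j(l'+E_I)\le n_j(l')<0$, so
$\hh(l'+E_I+E_j)=\hh(l'+E_I)$ by (\ref{rank}). This gives the first claim. The
second follows from the first and (\ref{prec}).
\end{proof}

\begin{remark}
In particular $P$ is a power series, supported on $\cS'$. If
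$L(\bt)=\sum_{l'}(\hh(l'+E)-\hh(l'))\bt^{l'}$, then (\ref{Pdef}) gives
$(1-\bt^E)P(\bt)=-L(\bt)\prod_j(t_j-1)$. So (\ref{Pdef}) agrees with the other
customary definition of $P$, as a quotient by $1-\bt^E$.
\end{remark}

\section{The Main Identity}

\subsection{The statement}\label{root}

\begin{theorem}[\cite{CDG,CDGEq,N08}]\label{MTH}
Let $(X,o)$ be a normal surface singularity with rational homology sphere link.
Then $Z(\bt)=P(\bt)$ in each of the following cases:
\begin{enumerate}
\item $(X,o)$ is rational, and $\pi$ is any resolution;
\item $(X,o)$ is minimally elliptic, and $\pi$ is its minimal resolution,
assumed to be good.
\end{enumerate}
\end{theorem}

Recall that rational means $p_g:=h^1(\cO_{\tX})=0$, and minimally elliptic means
Gorenstein with $p_g=1$. We use the hypotheses only through the following bound,
valid for every integral cycle $D>0$:
\begin{equation}\label{star}
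\chi(D)\ge1,\quad\text{except that in case (2) a cycle $D\ge E$ may have }
\chi(D)=0.
\end{equation}
Indeed, $H^1(\cO_{\tX})\to H^1(\cO_D)$ is onto, so $\chi(D)\ge1-p_g$. In case (2)
every connected proper union of exceptional curves contracts to a rational
singularity \cite[Theorems 3.4 and 3.10]{Laufer77}. So if $D\not\ge E$, the same
inequality shows that each connected component of $D$ has $\chi\geq1$.

We fix a \emph{root} $v\in\cV$. In case (1) it is arbitrary. In case (2) we
require $\delta_v\ge2$. Such a vertex exists, since a graph with at most two
vertices is a string, and strings are rational.

\subsection{Lifting sections from the root}

\begin{lemma}\label{lift}
For $l'\in\cS'$ the restriction $H^0(\cO(-l'))\to H^0(E_v,\cO(-l')|_{E_v})$ is
onto.
\end{lemma}

\begin{proof}
For $l'=0$ the target consists of the constants. Let $l'\ne0$ and put
$\cM=\cO(-l'-E_v)$. It suffices to show that $H^1(\cM)=0$. By the theorem on
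formal functions, this follows if $H^1(\cM|_D)=0$ for all integral cycles
$D=\sum_jm_jE_j\ge0$.

We use induction on $\sum_jm_j$, and may assume that $D>0$ has connected support.
For $m_j>0$, the kernel of $\cM|_D\to\cM|_{D-E_j}$ is a line bundle on
$E_j\simeq\mathbb{P}^1$ of degree
\[
d_j=-(l'+E_v+D-E_j,E_j)=-(l'+E_v+D+K,E_j)-2.
\]
So we only need one $j$ with $m_j>0$ and $d_j\ge-1$. By (\ref{chi}),
\begin{equation}\label{sum}
\sum_jm_j(d_j+2)=-(l',D)+\chi(D)+\chi(D+E_v)-1.
\end{equation}
If this number is positive, such a $j$ exists.

Suppose it is not. Since $-(l',D)\ge0$, (\ref{star}) shows that we are in case
(2) and that $D+E_v\ge E$. The support of $D$ is connected and
$\Gamma\setminus v$ is not, so $D\ge E$. Hence $-(l',D)\ge1$, and (\ref{sum})
forces $\chi(D)=\chi(D+E_v)=0$. Then $(D,E_v)=1$ by (\ref{chi}), so
$d_v=n_v(l')-1\ge-1$, and we take $j=v$.
\end{proof}

\subsection{The induction}
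Theorem (\ref{MTH}) is the case $T=\cV$ of the next statement.

\begin{proposition}\label{ind}
Let $T$ be a subtree containing $v$, and let $l'\in L'$ satisfy $n_j(l')\ge0$
for all $j\notin T$. Then $\pp_T(l')=\zz_T(l')$.
\end{proposition}

\begin{proof}
We use induction on $|T|$. If $n_j(l')<0$ for some $j\in T$, both sides vanish,
the left one by (\ref{fixed}). So assume that $l'\in\cS'$. If $T=\{v\}$, both
sides equal $n_v(l')+1$, by (\ref{rank}) and (\ref{lift}).

Otherwise choose an end $w\ne v$ of $T$, with neighbour $u\in T$, and put
$T'=T\setminus w$. By induction $\pp_{T'}(l')=\zz_{T'}(l')$. Comparing
(\ref{zrec}) with (\ref{prec}), it remains to prove
\begin{equation}\label{goal}
\pp_{T'}(l'+E_w)=\zz_{T'}(l'-E_u^*).
\end{equation}
Let $B$ be the connected component of $\Gamma\setminus T'$ containing $w$. As
$\Gamma$ is a tree, $wu$ is the only edge leaving $B$.

Start with $D=E_w$. As long as some $j\in B$ has $n_j(l'+D)<0$, replace $D$ by
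$D+E_j$. Such a step does not change $\pp_{T'}(l'+D)$, by (\ref{fixed}). It does
not increase $\chi(D)$, by (\ref{chi}), because $(D,E_j)>n_j(l')\ge0$. By
negative definiteness only finitely many integral cycles have $\chi\le1$, so the
process stops. We obtain a cycle $D\ge E_w$, supported on $B$, with
\[
\pp_{T'}(l'+D)=\pp_{T'}(l'+E_w),\qquad \chi(D)\le1,\qquad
n_j(l'+D)\ge0\quad(j\in B).
\]

If $B\cup\{u\}=\cV$, then $u=v$ and $\delta_v=1$, which we excluded in case (2).
Therefore (\ref{star}) gives $\chi(D+E_u)\ge1$ in both cases, and
$1\le(D,E_u)=\chi(D)+1-\chi(D+E_u)\le1$. That is,
\begin{equation}\label{one}
(D,E_u)=1.
\end{equation}
No other curve outside $B$ meets $D$. Hence $n_j(l'+D)=n_j(l'-E_u^*)$ for all
$j\notin B$. In particular $n_j(l'+D)\ge0$ for all $j\notin T'$, and the
inductive hypothesis gives
\[
\pp_{T'}(l'+D)=\zz_{T'}(l'+D)=\zz_{T'}(l'-E_u^*).
\]
This proves (\ref{goal}), and with it the proposition and Theorem (\ref{MTH}).
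\end{proof}

\begin{remark}
On any resolution of a minimally elliptic singularity, a cycle $D>0$ with
$\chi(D)=0$ contains the minimally elliptic cycle \cite[\S3]{Laufer77}. So
(\ref{star}), and hence the whole proof, is valid for every good resolution on
which that cycle has support $E$. This includes the minimal good resolution when
the minimal one is not good. The identity in this generality was known from
\cite{O06,N12}.
\end{remark}

\section{Examples}

\subsection{Example (why only one curve is used)}\label{ex}
Take the minimal resolution of $\{z_1^2+z_2^3+z_3^{11}=0\}$. Its graph is the
$E_8$ graph with a $(-3)$-curve $E_1$ attached to the end of the longest arm. The
Artin cycle is $Z_{min}=E_1^*$; it has $Z_{min}^2=-1$ and $\chi(Z_{min})=0$. As
noted in \cite[\S2.4]{NN}, the restriction of $\cO(-Z_{min})$ to $E$ has a
two-dimensional space of sections, of which only a line lifts to $\tX$. So
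(\ref{lift}) is false with $E$ in place of $E_v$.

This is also visible numerically. If $l\in\cS'\cap L$ has $E_1$-coefficient $m$,
then $l-mZ_{min}$ is supported on the $E_8$ subgraph and is anti-nef there, hence
effective. So the smallest element of $\cS'\cap L$ above $Z_{min}+E$ is
$2Z_{min}$. But $\chi(2Z_{min})=1$, while $\chi(Z_{min}+E)=2$. Thus the termwise
equality in the last lemma of \cite[\S5]{N08} (arXiv version) fails for
$l'=Z_{min}$ and $I=\cV$, although the Main Identity holds. The proof above makes
no such termwise comparison.

\subsection{Example (the support condition)}
Blow up a generic point of $E_1$ in (\ref{ex}). The strict transform of $Z_{min}$
has $\chi=0$ and does not contain the new curve, so (\ref{star}) fails. For this
resolution $Z\ne P$, as shown in \cite[\S7]{N08}. Hence the condition $D\ge E$ in
(\ref{star}) cannot be dropped.

\end{document}
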